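\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\seq}{\subseteq}
\newcommand{\defi}[1]{\emph{#1}}
\setlist{leftmargin=12mm,noitemsep,topsep=3pt}

\title[Short proofs for pattern-avoiding binary trees]{Short proofs for encoding and generating \\ pattern-avoiding binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give short, self-contained proofs of the two central theorems of Gregor, M\"utze, and Namrata on binary tree patterns with contiguous and non-contiguous edges.
The first theorem translates each tree pattern into a mesh pattern in 231-avoiding permutations.
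We prove it in the sharper form that the two patterns have the very same occurrences, by following one fixed occurrence down the host tree.
The second theorem says that a greedy algorithm generates all trees avoiding a given set of friendly patterns.
We prove it by deleting the largest vertex, without using permutations or the first theorem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Pattern avoidance is a convenient way of describing families of combinatorial objects, and for binary trees it comes in several flavors.
In the \defi{contiguous} patterns of Rowland~\cite{Row10}, each edge of the pattern has to be matched by an edge of the host tree.
In the \defi{non-contiguous} patterns of Dairyko, Pudwell, Tyner, and Wynn~\cite{DPTW12}, it may be matched by a downward path that starts on the correct side.
Gregor, M\"utze, and Namrata~\cite{GMN24} unified the two notions by letting each edge have its own type, and they proved two general theorems about these mixed patterns.

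The first is an encoding theorem~\cite[Thm.~2]{GMN24}.
Preorder traversal identifies binary trees with 231-avoiding permutations, and the theorem states that avoiding a tree pattern then amounts to avoiding an explicit mesh pattern, in the sense of Br\"and\'en and Claesson~\cite{BC11}.
The non-contiguous case goes back to Pudwell, Scholten, Schrock, and Serrato~\cite[Thm.~12]{PSSS14}, who also studied the number of occurrences of such patterns.

\subsection{Gray codes for binary trees}

Lucas, Roelants van Baronaigien, and Ruskey~\cite{LRR93} listed all binary trees with $n$ vertices so that consecutive trees differ in one rotation, and Williams~\cite{Wil13} observed that their listing arises from a greedy rule.
Hartung, Hoang, M\"utze, and Williams~\cite{HHMW22} developed this rule into a general framework for generating sets of permutations.
The second theorem of Gregor, M\"utze, and Namrata~\cite[Thm.~3]{GMN24} is an application of that framework.
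It states that a greedy rule, called Algorithm~S, lists all trees that avoid any given collection of so-called friendly patterns.

\subsection{Our results}

We give simpler proofs of both theorems in their full generality.
The two proofs are independent of each other and use no outside results.

The proof of the encoding theorem in~\cite{GMN24} is an induction on the host tree with four cases, in which the mesh pattern is restricted to subpatterns and tree occurrences are assembled from the pieces.
We avoid this by showing that a mesh occurrence already \emph{is} a tree occurrence, and vice versa (Theorem~\ref{thm:bijection}).
The occurrence stays fixed throughout, and the main step is to locate a single vertex of the host tree in the mesh.
The idea that a vertex separating an occurrence must fall into a shaded cell is taken from the last of the four cases in~\cite{GMN24}.
We apply it to all vertices instead of only the root, and deal with contiguous edges in the same step.
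As a by-product, the bijection preserves the number of occurrences of every mixed pattern.

The proof of the generation theorem in~\cite{GMN24} has several layers.
It uses the encoding theorem, a modification of the mesh pattern justified by an exchange argument, and a correspondence between jumps in permutations and rotations.
It also uses four results from~\cite{HHMW22}: the correctness of their greedy algorithm, a closure property under intersection, and tameness criteria for classical and for mesh patterns.
We replace this by one lemma on deleting the largest vertex of a tree (Lemma~\ref{lem:friendly}), followed by a short induction (Theorem~\ref{thm:algoS}).
The remapping of one vertex in that lemma plays the role of the exchange argument.
The induction is the classical zigzag argument, as used in~\cite{LRR93} and~\cite[Thm.~1]{HHMW22}, and in a geometric setting by Brenner, Cardinal, McConville, Merino, and M\"utze~\cite{BCMMM25}.
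Our contribution here is that its hypotheses can be read off directly from the definition of friendliness.

We do not revisit the history-free implementation of Algorithm~S or the enumerative results of~\cite{GMN24}.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} fixes the notation, which follows~\cite{GMN24}.
The encoding theorem is proved in Section~\ref{sec:enc} and the generation theorem in Section~\ref{sec:gen}.
Section~\ref{sec:open} mentions an open problem.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Binary trees}

Let $\cT_n$ be the set of binary trees with $n$ vertices, labeled by $[n]:=\{1,\ldots,n\}$ as search trees.
The root of~$T$ is~$r(T)$.
The parent and the left and right child of a vertex~$x$, if they exist, are $p(x)$, $c_L(x)$ and~$c_R(x)$.
We write $T(x)$ for the subtree rooted at~$x$, and $L(x)$ and~$R(x)$ for the left and right subtree of~$x$, and we identify subtrees with their vertex sets.
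The \defi{right branch} of~$x$ is $B_R(x):=\{x,c_R(x),c_R(c_R(x)),\ldots\}$.
It ends in $\max T(x)$, and we put $B_R^-(x):=B_R(x)\setminus\{\max T(x)\}$.
The \defi{preorder permutation}~$\tau(T)$ lists the root, then recursively its left subtree, and then recursively its right subtree.

The following facts are immediate from these definitions.
\begin{enumerate}[label=(T\arabic*)]
\item The set $T(x)$ is an interval of integers. Its elements below~$x$ form~$L(x)$, and those above~$x$ form~$R(x)$.
\item The set $T(x)$ fills consecutive positions of~$\tau(T)$, in the order $x$, $L(x)$, $R(x)$.
\item A vertex of~$T(x)$ lies on~$B_R(x)$ if and only if it lies in no~$L(y)$ with $y\in T(x)$.
\end{enumerate}

\subsection{Tree patterns}

A \defi{tree pattern}~$(P,e)$ consists of a tree~$P\in\cT_k$, $k\geq 1$, and a value $e(i)\in\{0,1\}$ for each non-root vertex~$i$.
The edge between~$i$ and~$p(i)$ is \defi{contiguous} if $e(i)=1$.
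For convenience we set $e(r(P)):=0$.
An \defi{occurrence} of~$(P,e)$ in~$T\in\cT_n$ is an injection $f\colon[k]\to[n]$ such that for every non-root vertex~$i$ of~$P$:
\begin{itemize}
\item $f(i)\in L(f(p(i)))$ if $i$ is a left child, and $f(i)\in R(f(p(i)))$ if $i$ is a right child;
\item if $e(i)=1$, then $f(i)$ is moreover a child of~$f(p(i))$.
\end{itemize}
The tree~$T$ \defi{contains}~$(P,e)$ if there is an occurrence, and \defi{avoids} it otherwise.
We write $\cT_n((P_1,e_1),\ldots,(P_\ell,e_\ell))$ for the set of trees in~$\cT_n$ that avoid all of the listed patterns.

Following the edges of~$P$ downwards, we see that every occurrence~$f$ satisfies
\begin{equation}
\label{eq:sides}
f(L(i))\seq L(f(i))\quad\text{and}\quad f(R(i))\seq R(f(i))\qquad\text{for all } i\in[k].
\end{equation}
Applying this to the lowest common ancestor of two vertices of~$P$, and using (T1) and~(T2), shows that $f$ is increasing and preserves the preorder.

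\section{From tree patterns to mesh patterns}
\label{sec:enc}

\subsection{Permutations and mesh patterns}

Let $S_n$ be the set of permutations of~$[n]$, in one-line notation.
A \defi{copy} of~$\alpha\in S_k$ in~$\pi\in S_n$ is an increasing mapping $f\colon[k]\to[n]$ such that $f(\alpha(1)),\ldots,f(\alpha(k))$ appear in~$\pi$ in this order.
The entries in the image of~$f$ are \defi{matched}.
An unmatched entry~$z$ lies in \defi{column}~$a$ and \defi{row}~$b$, or in the \defi{cell}~$(a,b)$, if exactly $a$ matched entries precede~$z$ and exactly $b$ matched entries are smaller than~$z$.

A \defi{mesh pattern} is a pair~$(\alpha,C)$, where $C\seq\{0,\ldots,k\}^2$ is the set of \defi{shaded} cells.
An \defi{occurrence} of it in~$\pi$ is a copy of~$\alpha$ for which no unmatched entry lies in a shaded cell.
A classical pattern such as~231 has no shaded cells.
We write $S_n(\sigma_1,\sigma_2,\ldots)$ for the set of permutations in~$S_n$ in which none of $\sigma_1,\sigma_2,\ldots$ occurs.
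The next lemma is classical; see for example~\cite{Kno77}.

\begin{lemma}
\label{lem:231}
Preorder traversal is a bijection $\tau\colon\cT_n\to S_n(231)$.
\end{lemma}

\begin{proof}
A sequence of distinct numbers with first entry~$r$ avoids~231 if and only if it has the form $r\beta\gamma$, where $\beta$ consists of the entries below~$r$, $\gamma$ consists of those above~$r$, and both avoid~231.
This is the recursion defining~$\tau$, so the lemma follows by induction.
\end{proof}

\subsection{The encoding theorem}

Let $(P,e)$ be a tree pattern with $P\in\cT_k$, and let $\rho(i)$ be the position of~$i$ in~$\tau(P)$.
The mesh pattern $\sigma(P,e):=(\tau(P),C)$ of~\cite{GMN24} is defined column by column.
Column~$k$ has no shaded cells.
For $i\in[k]$, the cell $(\rho(i)-1,j)$ is shaded if and only if
\begin{enumerate}[label=(C\arabic*)]
\item $j\in B_R^-(i)$, or
\item $e(i)=1$ and $j\in\{\min P(i)-1,\,\max P(i)\}$.
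\end{enumerate}
Note that for a copy~$f$ of~$\tau(P)$, an unmatched entry~$z$ lies in column~$\rho(i)-1$ precisely when $f(i)$ is the first matched entry after~$z$.

\begin{theorem}
\label{thm:bijection}
Let $(P,e)$ be a tree pattern with $P\in\cT_k$, and let $T\in\cT_n$.
A mapping $f\colon[k]\to[n]$ is an occurrence of~$(P,e)$ in~$T$ if and only if it is an occurrence of~$\sigma(P,e)$ in~$\tau(T)$.
In particular, $\tau\colon\cT_n(P,e)\to S_n(231,\sigma(P,e))$ is a bijection, and likewise for several patterns.
\end{theorem}

\begin{proof}
The last sentence follows from the equivalence and Lemma~\ref{lem:231}.

\smallskip
\textbf{From the tree to the mesh.}
An occurrence~$f$ of~$(P,e)$ is increasing and preserves the preorder, so it is a copy of~$\tau(P)$.
Consider an unmatched entry~$z$ in a cell~$(\rho(i)-1,j)$.
Since $z$ precedes~$f(i)$, it lies outside of~$T(f(i))$, which is an interval containing~$f(P(i))$.
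Hence $j$ and~$j+1$ are not both in~$P(i)$, so (C1) fails.
If $e(i)=1$, then $z$ stands in~$\tau(T)$ between $f(p(i))$ and its child~$f(i)$.
By~(T2), this forces $i$ to be a right child and $z\in L(f(p(i)))$.
Hence $j<p(i)=\min P(i)-1$, so (C2) fails as well.

\smallskip
\textbf{From the mesh to the tree.}
Let $f$ be an occurrence of~$\sigma(P,e)$.
We say that a vertex~$z$ of~$T$ \defi{carries} a vertex~$i$ of~$P$ if $f^{-1}(T(z))=P(i)$.

\smallskip
\emph{Claim: If $z$ carries~$i$ and $z\neq f(i)$, then $e(i)=0$ and a child of~$z$ carries~$i$.}

\smallskip
In~$\tau(T)$, the block~$T(z)$ starts with~$z$, and its first matched entry is~$f(i)$.
So $z$ is unmatched and lies in a cell~$(\rho(i)-1,j)$, which must be unshaded.
As $T(z)$ is an interval whose matched elements are~$f(P(i))$, we have $\min P(i)-1\leq j\leq\max P(i)$.
Suppose that both inequalities are strict.
Since (C1) fails, (T3) gives a vertex $u\in P(i)$ with $j\in L(u)$.
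Then $f(j)<z<f(u)$, so $f(j)\in L(z)$ precedes $f(u)\in R(z)$.
This is impossible, because $u$ precedes~$j$ in~$\tau(P)$.
Therefore $j\in\{\min P(i)-1,\max P(i)\}$, which means that all of~$f(P(i))$ lies on one side of~$z$.
The child of~$z$ on that side carries~$i$, and $e(i)=0$ since (C2) fails.
This proves the claim.

\smallskip
Applying the claim repeatedly, we walk down from any vertex that carries~$i$ until we reach~$f(i)$.
Thus, if some vertex carries~$i$, then $f(i)$ does.
We now go through~$P$ from the top, starting from the fact that $r(T)$ carries~$r(P)$.
Suppose that $f(i)$ carries~$i$, and let $i'$ be a child of~$i$.
As $f$ is increasing, the preimages of~$L(f(i))$ and~$R(f(i))$ are $L(i)$ and~$R(i)$.
So $f(i)$ has a child~$z$ on the same side as~$i'$, and $z$ carries~$i'$.
Hence $f(i')$ lies in the correct subtree of~$f(i)$ and carries~$i'$, and if $e(i')=1$, then $f(i')=z$ by the claim.
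This verifies the conditions for every edge of~$P$.
\end{proof}

\section{Generating the trees that avoid friendly patterns}
\label{sec:gen}

\subsection{Slides and the greedy algorithm}

Let $j$ be the right child of~$i$ in a binary tree.
The \defi{up-rotation of~$j$} puts $j$ in the place of~$i$, makes $i$ the left child of~$j$, and makes the former subtree~$L(j)$ the right subtree of~$i$.
Its inverse is the \defi{down-rotation of~$j$}, which is possible whenever $j$ has a left child.
A \defi{slide of~$j$} consists of one or more rotations of~$j$ in the same direction.
Given a set $\cL_n\seq\cT_n$, a slide is \defi{minimal} if none of its intermediate trees belongs to~$\cL_n$.
At any moment of the following algorithm from~\cite{GMN24}, we call a slide of the current tree \defi{admissible} if it is minimal and leads to an unvisited tree of~$\cL_n$.

\medskip
\noindent\textbf{Algorithm~S} (\emph{Greedy slides})\textbf{.}
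The input is a set $\cL_n\seq\cT_n$ and a starting tree in~$\cL_n$.
\begin{enumerate}[label={\bfseries S\arabic*.}]
\item Visit the starting tree.
\item Find the largest vertex that has an admissible slide.
Stop if there is none, or if this vertex has admissible slides in both directions.
Otherwise perform the slide, visit the resulting tree, and repeat~S2.
\end{enumerate}
\medskip

A tree pattern~$(P,e)$ with $P\in\cT_k$ is \defi{friendly} if the following conditions hold:
\begin{enumerate}[label=(F\arabic*)]
\item the vertex~$k$ has a parent and a left child;
\item $e(j)=0$ for all $j\in B_R^-(r(P))$;
\item $e(k)=0$ or $e(c_L(k))=0$.
\end{enumerate}
The \defi{right path} is the tree whose preorder permutation is the identity.

\begin{theorem}
\label{thm:algoS}
Let $\cL_n:=\cT_n((P_1,e_1),\ldots,(P_\ell,e_\ell))$, where all $\ell$ patterns are friendly.
Started at the right path, Algorithm~S visits each tree of~$\cL_n$ exactly once.
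\end{theorem}

\subsection{Deleting the largest vertex}

Let $n\geq 2$.
In a tree $T\in\cT_n$, the vertex~$n$ ends the right branch of the root.
We write $T^-\in\cT_{n-1}$ for the tree obtained by replacing~$T(n)$ with~$L(n)$.
Conversely, the trees~$T$ with $T^-=U$ arise by inserting~$n$ into the right branch of the root of~$U$, where the part of~$U$ below the insertion point becomes~$L(n)$.
An up- or down-rotation of~$n$ moves the insertion point by one step.
These trees therefore form a sequence, the \defi{chain of~$U$}, along which the slides of~$n$ move.
Its two ends are the tree~$U^\bot$, in which $n$ is a leaf, and the tree~$U^\top$, in which $n$ is the root.

At these two ends, the vertex~$n$ does not interfere with the other vertices:
\begin{equation}
\label{eq:commute}
\parbox{0.85\textwidth}{For $j<n$ and $*\in\{\bot,\top\}$, a slide of~$j$ is possible in~$U^*$ if and only if it is possible in~$U$. If it turns $U$ into~$V$, then it turns $U^*$ into~$V^*$.}
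\end{equation}
Indeed, a rotation of~$j$ acts on an edge between~$j$ and a smaller vertex.
In~$U^\top$ it takes place within $L(n)=U$.
In~$U^\bot$ the vertex~$n$ merely fills the rightmost empty subtree of~$U$, and rotations preserve the left-to-right order of the subtrees that they move.

The next lemma is the only place where friendliness is needed.

\begin{lemma}
\label{lem:friendly}
Let $(P,e)$ be friendly with $P\in\cT_k$, and let $T\in\cT_n$ with $n\geq 2$.
If $T^-$ contains~$(P,e)$, then so does~$T$.
If $n$ is the root or a leaf of~$T$, then the converse holds as well.
\end{lemma}

\begin{proof}
Let $f$ be an occurrence in~$T^-$.
Inserting~$n$ preserves the left and right descendant relations among the other vertices.
It also preserves all edges, except the one from $x:=p(n)$ to $y:=c_L(n)$ if both of these vertices exist in~$T$.
So $f$ is an occurrence in~$T$ unless $f(p(i))=x$ and $f(i)=y$ for some~$i$ with $e(i)=1$.
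In that case, as $y$ lies in no left subtree of~$T^-$, \eqref{eq:sides} shows that $i$ lies in no left subtree of~$P$.
Hence $i\in B_R(r(P))$, so $i=k$ by~(F2), and $e(c_L(k))=0$ by~(F3).
We redefine $f(k):=n$.
This affects only the two edges at~$k$.
Since $n=c_R(x)$ and $f(c_L(k))\in L(y)\seq L(n)$, we obtain an occurrence in~$T$.

Now let $n$ be the root or a leaf, and let $f$ be an occurrence in~$T$.
By~(F1) we have $f(k)\neq n$, and as $f$ is increasing, $n$ is not in its image.
Deleting~$n$ preserves all edges and descendant relations among the other vertices, so $f$ is an occurrence in~$T^-$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:algoS}}

\begin{proof}
We use induction on~$n$.
The cases $n\leq 1$ are trivial, as friendly patterns have at least three vertices.
Let $n\geq 2$, and let $U_1,\ldots,U_m$ be the trees of~$\cL_{n-1}$ in the order in which the algorithm visits them.
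Let $F_t$ be the set of trees of~$\cL_n$ in the chain of~$U_t$.
By Lemma~\ref{lem:friendly}, the sets $F_1,\ldots,F_m$ partition~$\cL_n$, and $F_t$ contains both ends of its chain.
We show that the algorithm traverses $F_1,\ldots,F_m$ one after the other, each from one end to the other.

Suppose that it has just arrived at an end of~$F_t$, and that the trees visited earlier are those of $F_1\cup\cdots\cup F_{t-1}$.
This holds initially for $t=1$, because the right path is~$U_1^\bot$.
As long as the opposite end has not been reached, the largest vertex~$n$ has exactly one admissible slide, namely the one to the next tree of~$F_t$.
So the algorithm runs through~$F_t$ and reaches the opposite end~$U_t^*$, where $n$ has no admissible slide.

At this moment, consider any $V\in\cT_{n-1}$.
By Lemma~\ref{lem:friendly} we have $V^*\in\cL_n$ if and only if $V\in\cL_{n-1}$.
Moreover, $V^*$ has been visited if and only if $V\in\{U_1,\ldots,U_t\}$.
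By~\eqref{eq:commute}, the admissible slides at~$U_t^*$ are therefore the same as those at~$U_t$ in the run for~$\cL_{n-1}$.
Consequently, the algorithm moves to~$U_{t+1}^*$, an end of~$F_{t+1}$, if $t<m$, and it stops if $t=m$.
\end{proof}

\section{An open problem}
\label{sec:open}

Friendliness is not necessary for Algorithm~S to succeed.
For example, the contiguous pattern with preorder~132 violates~(F3), but it has the same avoiders as its non-contiguous version, which is friendly; see~\cite[Table~1]{GMN24}.
Our proof of Theorem~\ref{thm:algoS} applies to all patterns that satisfy the conclusion of Lemma~\ref{lem:friendly}.
Which patterns are these, and are there others for which the algorithm succeeds for every~$n$?

\begin{thebibliography}{HHMW22}

\bibitem[BC11]{BC11}
P.~Br\"and\'en and A.~Claesson.
\newblock Mesh patterns and the expansion of permutation statistics as sums of permutation patterns.
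\newblock {\em Electron. J. Combin.}, 18(2):Paper~5, 2011.

\bibitem[BCM$^+$25]{BCMMM25}
S.~Brenner, J.~Cardinal, T.~McConville, A.~Merino, and T.~M\"utze.
\newblock Combinatorial generation via permutation languages. VII. Supersolvable hyperplane arrangements.
\newblock arXiv:2507.14327, 2025.

\bibitem[DPTW12]{DPTW12}
M.~Dairyko, L.~Pudwell, S.~Tyner, and C.~Wynn.
\newblock Non-contiguous pattern avoidance in binary trees.
\newblock {\em Electron. J. Combin.}, 19(3):Paper~22, 2012.

\bibitem[GMN24]{GMN24}
P.~Gregor, T.~M\"utze, and Namrata.
\newblock Combinatorial generation via permutation languages. VI. Binary trees.
\newblock {\em European J. Combin.}, 122:104020, 2024.
\newblock Numbering as in arXiv:2306.08420.

\bibitem[HHMW22]{HHMW22}
E.~Hartung, H.~P. Hoang, T.~M\"utze, and A.~Williams.
\newblock Combinatorial generation via permutation languages. I. Fundamentals.
\newblock {\em Trans. Amer. Math. Soc.}, 375(4):2255--2291, 2022.

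\bibitem[Kno77]{Kno77}
G.~D. Knott.
\newblock A numbering system for binary trees.
\newblock {\em Commun. ACM}, 20(2):113--115, 1977.

\bibitem[LRR93]{LRR93}
J.~M. Lucas, D.~Roelants van Baronaigien, and F.~Ruskey.
\newblock On rotations and the generation of binary trees.
\newblock {\em J. Algorithms}, 15(3):343--366, 1993.

\bibitem[PSSS14]{PSSS14}
L.~Pudwell, C.~Scholten, T.~Schrock, and A.~Serrato.
\newblock Noncontiguous pattern containment in binary trees.
\newblock {\em International Scholarly Research Notices}, Article ID 316535, 2014.

\bibitem[Row10]{Row10}
E.~S. Rowland.
\newblock Pattern avoidance in binary trees.
\newblock {\em J. Combin. Theory Ser. A}, 117(6):741--758, 2010.

\bibitem[Wil13]{Wil13}
A.~Williams.
\newblock The greedy Gray code algorithm.
\newblock In {\em Algorithms and Data Structures (WADS 2013)}, volume 8037 of {\em Lecture Notes in Comput. Sci.}, pages 525--536. Springer, 2013.

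\end{thebibliography}

\end{document}
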